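# A short proof of the Greither–Popescu equivariant main conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greither and Popescu attached an Iwasawa module, the Tate module of an abstract 1-motive, to the cyclotomic $\mathbb Z_p$-extension of a CM field. Assuming $\mu=0$, they proved that it has projective dimension one and that, in the abelian case, its Fitting ideal is generated by an equivariant $p$-adic $L$-function. We give a short proof of both statements in full generality. The module is the Tate module of a ray class group in which the ramified primes have rational coefficients. Its projectivity then follows from one exact sequence, and Kida's formula becomes a corollary instead of an input.

## 1. Introduction

### 1.1 The theorem

Let $p$ be an odd prime and $\mathcal K=\bigcup K_n$ the cyclotomic $\mathbb Z_p$-extension of a CM number field $K$. As in [GP], we assume throughout that its Iwasawa $\mu$-invariant vanishes. This means that $\operatorname{ord}_p h(K_n)=O(n)$, and it does not depend on the choice of $K$.

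Complex conjugation $j$ commutes with all automorphisms of $\mathcal K$. For an abelian group $B$ with a $j$-action, let $B_p^-$ be the $(-1)$-eigenspace of $j$ on $B\otimes\mathbb Z_p$. This functor is exact.

Fix disjoint, finite, $j$-stable sets $\mathcal S,\mathcal T$ of finite primes of $\mathcal K$. Assume that $\mathcal T\neq\emptyset$ and that $\mathcal S$ contains the set $\mathcal S_p$ of $p$-adic primes. The last condition loses nothing, since only $\mathcal S\setminus\mathcal S_p$ enters the definition of the module.

Let $\mathrm{Div}_{\mathcal T}$ be the direct sum of the value groups of the finite primes $w\notin\mathcal T$. The value group is isomorphic to $\mathbb Z$ if $w\nmid p$, and to $\mathbb Z[1/p]$ if $w\mid p$. Let $\mathcal K^\times_{\mathcal T}$ be the group of elements congruent to $1$ at every prime of $\mathcal T$. Then $C_{\mathcal T}=\mathrm{Div}_{\mathcal T}/\operatorname{div}(\mathcal K_{\mathcal T}^\times)$ is the direct limit of the corresponding ray class groups of the $K_n$. Put
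$$A=(C_{\mathcal T})_p^-,\qquad Y=\Big(\bigoplus_{w\in\mathcal S\setminus\mathcal S_p}\mathbb Zw\Big)_p^-,$$
and let $\delta:Y\to A$ be the divisor class map. The module $T_p(\mathcal M^{\mathcal K}_{\mathcal S,\mathcal T})^-$ of [GP] is
$$M=\varprojlim_n M_n/p^nM_n,\qquad M_n=\{(a,x)\in A\times Y: p^na=\delta x\},$$
with transition maps $(a,x)\mapsto(pa,x)$.

**Theorem** ([GP, Theorems 4.6 and 5.6]). *Let $G$ be a finite group of automorphisms of $\mathcal K$ preserving $\mathcal S$ and $\mathcal T$, such that $\mathcal K/\mathcal K^G$ is unramified at the finite primes outside $\mathcal S$.*

**(a)** *$M$ is a finitely generated projective $\mathbb Z_p[G]$-module.*

**(b)** *Suppose that $\mathcal K^G$ is the cyclotomic $\mathbb Z_p$-extension of a number field $k$, and that $\mathcal K/k$ is Galois with group $\mathcal G$ preserving $\mathcal S$ and $\mathcal T$. Then $M$ has projective dimension $1$ over $\Lambda=\mathbb Z_p[[\mathcal G]]$, unless $M=0$.*

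**(c)** *Suppose further that $k$ is totally real and $\mathcal G$ is abelian, and put $\Lambda^-=\Lambda/(1+j)$. Then*
$$\operatorname{Fit}_{\Lambda^-}(M)=(\Theta).$$

Here $\operatorname{Fit}$ is the initial Fitting ideal. The element $\Theta=\Theta^{(\infty)}_{S,T}\in\Lambda^-$ is the $p$-adic $L$-function provided by Deligne–Ribet and Cassou-Noguès [DR, CN]. It is characterized by
$$\theta(\Theta)=L_S(\theta^{-1},0)\prod_{v\in T}\bigl(1-\theta(\sigma_v)^{-1}Nv\bigr)\tag{1}$$
for all odd characters $\theta$ of $\mathcal G$ of finite order. The sets $S,T$ consist of the primes of $k$ below $\mathcal S,\mathcal T$, the function $L_S$ omits the Euler factors at $S$, and $\sigma_v$ is the Frobenius. We fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\overline{\mathbb Q}_p$.

When $j\in G$, the rings $\mathbb Z_p[G]^-$ and $\Lambda^-$ are direct factors of $\mathbb Z_p[G]$ and $\Lambda$. So (a) and (b) hold over them as well.

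### 1.2 Earlier proofs

I know of three routes to the theorem.

1. Greither and Popescu [GP] deduce it from Wiles's main conjecture [Wi]. Their main ingredients are listed in the table below.
2. Nickel [Ni] and Witte [Wt] compare the 1-motive with a perfect complex. They then apply the equivariant main conjecture of Ritter–Weiss and Kakde [RW, Ka]. This also gives non-abelian versions of (c).
3. Gambheera and Popescu [GaP] deduce a version without $\mu=0$ from the theorem of Dasgupta and Kakde [DK]. Johnston–Nickel [JN] and Kurihara [Ku] deduce other unconditional formulations from [DK].

The last two routes prove more, but they start from a deep theorem that is already integral and equivariant. Like [GP], we start from Wiles's theorem on characteristic polynomials. That theorem amounts to (c) with $p$ inverted, so any proof must use it or reprove it. The whole passage to the integral statement is proved here.

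### 1.3 What is new

The new step is to allow divisors to have $\mathbb Q_p$-coefficients at $\mathcal S$. This gives a class group $D=J/E$ with $M=T_p(D)$, where $J$ is the enlarged divisor group and $E$ the group of principal divisors. The ramified primes now contribute a $\mathbb Q_p$-vector space to $J$, and so contribute no cohomology. Both $J$ and $E$ are cohomologically trivial for standard reasons, and (a) follows without any formula for the rank of $M$.

The later steps are also shorter.

| Step | In [GP] | Here |
|---|---|---|
| Describing $M$ | Kummer description of each torsion level, and Galois descent | $M=T_p(J/E)$ |
| Part (a) | Kida's formula and Nakajima's lemma | A long exact sequence |
| Part (b) | Induction to a direct product and a quoted criterion | An explicit resolution |
| Reaching Wiles's theorem | Adjoining $\boldsymbol\mu_p$, codescent, Kummer duality, Tate twists | The class group itself |
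| Powers of $p$ in $L$-functions | Wiles's theorem on $\mu$-invariants, extended using Greenberg's invariants | The class number formula |

We quote no result of [GP]. Besides [DR, CN] and [Wi, Theorem 1.2], we use only textbook material. Since we never adjoin $\boldsymbol\mu_p$, we need no hypothesis on $\mathcal K(\boldsymbol\mu_p)$.

Several ideas are borrowed. The plan of proving projectivity and then comparing a determinant with $\Theta$ character by character is that of [GP], as is the interpretation of the Euler factors at $T$. Iwasawa [Iw] used the cohomological triviality of $\mathcal K^\times$ in his proof of Kida's formula. Section 7 is a variant of the Weierstrass preparation argument of [BG] and [GP].

## 2. Two classical facts

Let $\Gamma=\operatorname{Gal}(\mathcal K/K)$, with topological generator $\gamma$. Let $X=\varprojlim \mathrm{Cl}(K_n)\otimes\mathbb Z_p$, the limit under norms, and let $V=X\otimes\mathbb Q$. Since $\mu=0$, the module $X$ is finitely generated over $\mathbb Z_p$.

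**Lemma 1** (Iwasawa). *The group $C_\emptyset\otimes\mathbb Z_p$ is isomorphic to $V$ modulo a lattice, compatibly with all automorphisms of $\mathcal K$ that commute with $\Gamma$.*

*Proof.* By [Wa, Lemma 13.18], there is an $e$ such that projection identifies $\mathrm{Cl}(K_n)\otimes\mathbb Z_p$ with $X/\nu_nX'$ for all $n\ge e$. Here $X'$ is the kernel of the projection to level $e$, and $\nu_n=(\gamma^{p^n}-1)/(\gamma^{p^e}-1)$. Extension of ideals from level $n$ to level $m$ is multiplication by $\nu_m/\nu_n$.

Each $\nu_n$ is invertible on $V$, since $X/\nu_nX$ is finite. The maps $x\mapsto\nu_n^{-1}x$ therefore define
$$\varinjlim X/\nu_nX'\longrightarrow V/(\text{image of }X').$$
As $m\to\infty$, the element $\nu_m/\nu_n$ tends to $0$ in $\mathbb Z_p[[\Gamma]]$. So it eventually kills the torsion of $X$, which gives injectivity. It also eventually moves any given vector of $V$ into the image of $X$, which gives surjectivity. ∎

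The second fact is the ray class sequence. Let $\kappa(w)$ be the residue field at $w$, and put
$$W=\boldsymbol\mu_{p^\infty}(\mathcal K),\qquad \Delta=\Big(\bigoplus_{w\in\mathcal T}\kappa(w)^\times\Big)_p^-,\qquad A_\emptyset=(C_\emptyset)_p^-.$$
For every unit $\varepsilon$ of $\mathcal K$, the quotient $\varepsilon/j\varepsilon$ is a root of unity. Hence $(\mathcal O_{\mathcal K}^\times)^-_p=W$. This group injects into $\Delta$, because $\mathcal T$ contains a prime not above $p$. The ray class sequence therefore reads
$$0\to W\to\Delta\to A\to A_\emptyset\to0.\tag{2}$$

For $w\nmid p$, the field $\kappa(w)$ is the $\mathbb Z_p$-extension of a finite field. So $\kappa(w)^\times\otimes\mathbb Z_p$ is $0$ or $\boldsymbol\mu_{p^\infty}$. The same is true of $W$. With Lemma 1, this shows that all terms of (2) are divisible $p$-torsion groups of finite corank.

## 3. The 1-motive as a class group

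Put $E=(\mathcal K_{\mathcal T}^\times)_p^-$ and $I=(\mathrm{Div}_{\mathcal T})_p^-$. The kernel of $\operatorname{div}:E\to I$ is $\ker(W\to\Delta)=0$, so $A=I/E$.

In $I$, the $p$-adic primes already have coefficients in $\mathbb Z[1/p]\otimes\mathbb Z_p=\mathbb Q_p$. Give the other primes of $\mathcal S$ such coefficients too:
$$J=I+Y[1/p]=\Big(\bigoplus_{w\in\mathcal S}\mathbb Q_pw\ \oplus\bigoplus_{w\notin\mathcal S\cup\mathcal T}\mathbb Z_pw\Big)^-,\qquad D=J/E.$$
Since $I\cap Y[1/p]=Y$, there is an exact sequence
$$0\to A\to D\to Y[1/p]/Y\to0.\tag{3}$$
So $D$ is also a divisible $p$-torsion group of finite corank.

**Lemma 2.** *There is an isomorphism $M\cong T_p(D):=\varprojlim D[p^n]$, compatible with all automorphisms of $\mathcal K$ that preserve $\mathcal S$ and $\mathcal T$.*

*Proof.* Every element of $D$ has the form $a-[y]$ with $a\in A$ and $y\in Y[1/p]$. It is zero exactly when $y\in Y$ and $a=\delta y$. Hence
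$$\phi_n(a,x)=a-[p^{-n}x]$$
maps $M_n$ onto $D[p^n]$, with kernel $\{(\delta y,p^ny):y\in Y\}$.

This kernel is $p^nM_n$. Indeed, $p^n(b,y)=(\delta y,p^ny)$ for $(b,y)\in M_n$, and every $y\in Y$ occurs because $A$ is divisible. Finally $\phi_n(pa,x)=p\,\phi_{n+1}(a,x)$, so we may pass to the limit. ∎

Thus $M$ is $\mathbb Z_p$-free of finite rank, and there is an exact sequence
$$0\to M\to M\otimes\mathbb Q\to D\to0.\tag{4}$$

## 4. Proof of (a)

Let $P$ be a Sylow $p$-subgroup of $G$ and put $\mathcal K'=\mathcal K^P$. A finite group acts trivially on the $\mathbb Z_p$-extension of $\mathbb Q$. So $\mathcal K'=\bigcup K'_n$ is again the cyclotomic $\mathbb Z_p$-extension of a number field.

Call a $P$-module *acyclic* if all its Tate cohomology groups vanish. Induced modules and $\mathbb Q$-vector spaces are acyclic. Acyclicity is preserved by $\otimes\,\mathbb Z_p$ and by taking direct summands. If two terms of a short exact sequence are acyclic, so is the third. We also use two facts from [Se, Ch. IX, Theorems 8 and 6]:

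- A $P$-module whose Tate cohomology vanishes in two consecutive degrees is acyclic.
- If $B$ is acyclic and has no $p$-torsion, then $B/pB$ is free over $\mathbb F_p[P]$.

**$J$ is acyclic.** A finite prime $w\notin\mathcal S$ is unramified over $\mathcal K'$. The residue field of $\mathcal K'$ below $w$ is the $\mathbb Z_p$-extension of a finite field, so it has no extension of degree $p$. Hence $P$ permutes the finite primes outside $\mathcal S$ freely. Thus $J$ is a direct summand of the sum of a $\mathbb Q_p$-vector space and an induced module.

**$E$ is acyclic.** Hilbert's Theorem 90 gives $H^1(P,\mathcal K^\times)=0$. The group $H^2(P,\mathcal K^\times)$ embeds in the $p$-primary part of $\operatorname{Br}(\mathcal K')=\varinjlim\operatorname{Br}(K'_n)$, and this part is zero. Indeed, a $p$-primary class over $K'_n$ has finitely many nonzero local invariants, all at finite places. Going up the tower multiplies them by local degrees, which are unbounded powers of $p$. So the class becomes locally trivial everywhere, hence trivial.

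Therefore $\mathcal K^\times$ is acyclic. By weak approximation,
$$\mathcal K^\times/\mathcal K^\times_{\mathcal T}\cong\bigoplus_{w\in\mathcal T}\mathcal K^\times/\mathcal K^\times_{\{w\}}.$$
This module is induced, because $P$ permutes $\mathcal T$ freely. So $\mathcal K^\times_{\mathcal T}$ is acyclic, and so is $E$.

**Conclusion.** It follows that $D=J/E$ is acyclic, and by (4) so is $M$. Hence $M/pM\cong\mathbb F_p[P]^r$ for some $r$. Lifting a basis gives a map $\mathbb Z_p[P]^r\to M$. It is onto by Nakayama's lemma, and injective because both sides are $\mathbb Z_p$-free of rank $r|P|$.

Since $[G:P]$ is prime to $p$, the module $M$ is a direct summand of the free $\mathbb Z_p[G]$-module $\mathbb Z_p[G]\otimes_{\mathbb Z_p[P]}M$. ∎

## 5. Proof of (b)

Since $\mathcal G/G\cong\mathbb Z_p$, we can write $\mathcal G=G\rtimes\Gamma$ with $\Gamma\cong\mathbb Z_p$. Choose a topological generator $\gamma$ of $\Gamma$ and put $t=\gamma-1$, so that $\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[t]]$. Let $\tau$ be the endomorphism $\gamma-1$ of $M$. It is nilpotent on $M/pM$, because the pro-$p$ group $\Gamma$ acts continuously.

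By (a), the $\Lambda$-module $\widetilde M=\Lambda\otimes_{\mathbb Z_p[G]}M$ is projective. Consider
$$0\to\widetilde M\xrightarrow{\ d\ }\widetilde M\to M\to0,\qquad d(\lambda\otimes m)=\lambda\otimes m-\lambda\gamma^{-1}\otimes\gamma m,\tag{5}$$
where the second map is $\lambda\otimes m\mapsto\lambda m$. The map $d$ is well defined because $\gamma$ normalizes $G$, and it is $\Lambda$-linear.

As a $\mathbb Z_p[[t]]$-module, $\widetilde M$ is $M[[t]]$. The two maps become $(1+t)^{-1}(t-\tau)$ and $\sum t^im_i\mapsto\sum\tau^im_i$. The first is injective because $\det_{\mathbb Z_p}(t-\tau)\ne0$. The second is surjective and kills the image of the first. Exactness in the middle follows from the convergent identity
$$\sum_i t^im_i-\sum_i\tau^im_i=(t-\tau)\sum_{a,b\geq0}t^a\tau^bm_{a+b+1}.$$

So (5) is a projective resolution. If $M\ne0$, then $M$ is not projective, because it is a torsion $\mathbb Z_p[[t]]$-module. ∎

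## 6. One character at a time

Assume the hypotheses of (c). Then $\mathcal G=G\times\Gamma$ and $\Lambda=\mathbb Z_p[G][[t]]$. We take $K=\mathcal K^\Gamma$, a CM field with $\operatorname{Gal}(K/k)=G$.

Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$ containing all character values of $G$. Write $\sim$ for equality up to a unit of $\mathcal O[[t]]$.

Let $\chi$ be an odd character of $G$. It extends to a map $\chi:\Lambda\to\mathcal O[[t]]$ that factors through $\Lambda^-$. For $\zeta\in\boldsymbol\mu_{p^\infty}$, let $\chi_\zeta$ be the character of $\mathcal G$ that equals $\chi$ on $G$ and sends $\gamma$ to $\zeta$.

For a $\Lambda$-module $N$ that is finitely generated over $\mathbb Z_p$, put
$$c_\chi(N)=\text{the characteristic polynomial of }\gamma-1\text{ on }N\otimes_{\mathbb Z_p[G],\chi}\mathcal O[1/p].$$
This is a distinguished polynomial in $\mathcal O[t]$. It is multiplicative in exact sequences and depends only on the minus part of $N\otimes\mathbb Q$.

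Put $b_\chi=c_\chi(T_pW)$. If $\chi$ is the Teichmüller character $\omega$, then $b_\chi=1+t-u$, where $u\in1+p\mathbb Z_p$ is the value at $\gamma$ of the pro-$p$ part of the cyclotomic character. Otherwise $b_\chi=1$.

**The classical main conjecture** ([DR] and [Wi, Theorem 1.2]). *There is a series $g_\chi\in\mathcal O[[t]]$ with*
$$\frac{g_\chi(\zeta-1)}{b_\chi(\zeta-1)}=L_{S_p}(\chi_\zeta^{-1},0)\qquad\text{for all }\zeta\in\boldsymbol\mu_{p^\infty},\tag{6}$$
*where $S_p$ is the set of $p$-adic primes of $k$. Moreover, $g_\chi\sim a_\chi\,c_\chi(X)$ for some nonzero constant $a_\chi\in\mathcal O$.*

In Wiles's notation, $g_\chi$ is $G_{\chi^{-1}\omega}(u(1+t)^{-1}-1)$ up to a unit. The character $\chi$ is of type S because $K\cap\mathcal K^G=k$. One may form $X$ over $K$ or over the field cut out by $\chi$, since norm and extension of ideals identify the $\chi$-eigenspaces after inverting $p$.

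**Lemma 3.** *Each $a_\chi$ is a unit.*

*Proof.* This is the classical argument. By the analytic class number formula, the relative class number of $K_n$ is, up to a power of $2$,
$$h_n^-=|\boldsymbol\mu(K_n)|\prod_{\chi\text{ odd}}\ \prod_{\zeta^{p^n}=1}L(\chi_\zeta^{-1},0).$$
Let $n$ be large and let $\zeta$ have order exactly $p^n$. Then $\chi_\zeta$ ramifies at all $p$-adic primes, so $L=L_{S_p}$ for this character. Also, a fixed distinguished polynomial $f$ satisfies $\operatorname{ord}_pf(\zeta-1)=\deg f/\varphi(p^n)$. Hence (6) gives
$$\operatorname{ord}_p(h_n^-/h_{n-1}^-)=\varphi(p^n)\sum_{\chi\text{ odd}}\operatorname{ord}_p a_\chi+O(1).$$
The left side is $O(n)$ because $\mu=0$. Every $\operatorname{ord}_pa_\chi$ is nonnegative, so all of them vanish. ∎

**Lemma 4.** *We have*
$$c_\chi(Y)\sim\prod_{\substack{v\in S\setminus S_p\\ \chi\text{ unramified at }v}}\chi(1-\sigma_v^{-1}),\qquad c_\chi(T_p\Delta)\sim\prod_{v\in T}\chi(1-Nv\,\sigma_v^{-1}).$$

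*Proof.* Suppose that $N$ is finitely generated over $\mathbb Z_p$ and $N\otimes_{\mathbb Z_p[G],\chi}\mathcal O\cong\mathcal O[[t]]/(f)$. Then $f$ is nonzero modulo the maximal ideal of $\mathcal O$, so $c_\chi(N)\sim f$ by Weierstrass preparation. We apply this one prime at a time.

Let $v\in S\setminus S_p$. Its inertia group $\mathcal I_v$ lies in $G$, and
$$\bigoplus_{w\mid v}\mathbb Z_pw\cong\mathbb Z_p[[\mathcal G/\mathcal I_v]]/(\sigma_v-1).$$
This contributes $\chi(1-\sigma_v^{-1})$ if $\chi(\mathcal I_v)=1$, and $1$ otherwise.

Let $v\in T$, let $w\mid v$, and put $q=Nv$. The decomposition group is $\mathcal G_v=\operatorname{Gal}(\kappa(w)/\mathbb F_q)\cong\varprojlim_n\mathbb Z/mp^n$ for some $m$ prime to $p$. Hence
$$\mathbb Z_p[[\mathcal G_v]]/(\sigma_v-q)=\varprojlim_n\mathbb Z_p/(q^{mp^n}-1)\cong T_p(\kappa(w)^\times).$$
Indeed, both sides are $\mathbb Z_p$ with $\sigma_v$ acting as $q$ if $q^m\equiv1\pmod p$, and both are zero otherwise. Inducing from the open subgroup $\mathcal G_v$ gives $\bigoplus_{w\mid v}T_p(\kappa(w)^\times)\cong\Lambda/(\sigma_v-q)$. This contributes $\chi(1-q\sigma_v^{-1})$. ∎

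**Proposition 5.** *For every odd character $\chi$ of $G$, we have $\chi(\Theta)\sim c_\chi(M)$.*

*Proof.* The sequences (2) and (3) consist of divisible groups, so they stay exact under $T_p$. Lemma 1 gives $c_\chi(T_pA_\emptyset)=c_\chi(X)$. Using Lemmas 2, 3 and 4, we obtain
$$b_\chi\,c_\chi(M)=c_\chi(X)\,c_\chi(Y)\,c_\chi(T_p\Delta)\sim g_\chi\prod_{\substack{v\in S\setminus S_p\\ \chi\text{ unramified at }v}}\chi(1-\sigma_v^{-1})\prod_{v\in T}\chi(1-Nv\,\sigma_v^{-1}).$$
Away from $p$, the characters $\chi$ and $\chi_\zeta$ ramify at the same primes. So by (1) and (6), the right side agrees with $b_\chi\,\chi(\Theta)$ at every point $t=\zeta-1$. A nonzero element of $\mathcal O[[t]]$ has only finitely many zeros in the open unit disc, so the two series are equal. Now cancel $b_\chi$. ∎

## 7. Proof of (c)

We use Weierstrass division [NSW, (5.3.1)]. Let $R$ be a complete noetherian local ring with maximal ideal $\mathfrak m$ and finite residue field. Let $F\in R[t]$ be monic with $F\equiv t^r\pmod{\mathfrak m}$. Then every element of $R[[t]]$ is uniquely of the form $UF+\rho$, with $U\in R[[t]]$ and $\rho$ a polynomial of degree less than $r$.

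The ring $\mathbb Z_p[G]^-$ is a finite product of such local rings. It suffices to prove (c) over $R[[t]]$ for each factor $R$, so we replace $M$ and $\Theta$ by their $R$-components. The odd characters that factor through $R$ give local homomorphisms $\chi:R\to\mathcal O$, and these separate the elements of $R$.

By (a), $M$ is $R$-free, say of rank $r$. The presentation (5) then gives
$$\operatorname{Fit}_{R[[t]]}(M)=(F),\qquad F=\det{}_R(t-\tau\mid M).$$
We have $F\equiv t^r\pmod{\mathfrak m}$, because $\tau$ is nilpotent on $M/\mathfrak mM$. We also have $\chi(F)=c_\chi(M)$ for each $\chi:R\to\mathcal O$.

Divide: $\Theta=UF+\rho$ with $\deg\rho<r$. Applying $\chi$ gives
$$\chi(\Theta)=\chi(U)\chi(F)+\chi(\rho).$$
By Proposition 5, $\chi(\Theta)$ is a unit times $\chi(F)$. Uniqueness of division over $\mathcal O$ shows that $\chi(\rho)=0$ and that $\chi(U)$ is a unit.

Since the $\chi$ separate elements, $\rho=0$. Since they are local, $U$ is a unit. Hence $(\Theta)=(F)=\operatorname{Fit}_{R[[t]]}(M)$. ∎

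## 8. Kida's formula as a by-product

Keep the notation of Section 4, and mark the objects attached to $\mathcal K'=\mathcal K^P$ with a prime. This field is CM because $|P|$ is odd, and it inherits $\mu=0$ from $\mathcal K$.

We have $E^P=E'$. We also have $J^P=J'$, because the ramified primes have $\mathbb Q_p$-coefficients. Since $H^1(P,E)=0$, it follows that $D^P=D'$ and $M^P=M'$. As $M$ is free over $\mathbb Z_p[P]$, its rank is $|P|$ times that of $M'$. The coranks of $\Delta$ and $\Delta'$ are in the same ratio, since the primes of $\mathcal T'$ split completely in $\mathcal K$.

By (2) and (3), the number
$$\operatorname{corank}A_\emptyset-\operatorname{corank}W+\operatorname{rank}Y$$
is therefore multiplied by $|P|$ in passing from $\mathcal K'$ to $\mathcal K$. This is Kida's formula [Ki], in the form that [GP, Theorem 4.2] takes as an input.
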